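\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}:}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Global description of compatible differential-geometric Poisson
brackets of the first order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Surfaces that can be deformed with a fixed Weingarten operator and
hydrodynamic type systems with two Hamiltonian structures are governed by the
same equations \cite{fer}. These structures are the local brackets of Dubrovin
and Novikov \cite{DN} and the nonlocal brackets of Ferapontov \cite{Ferr}. If
two such brackets are compatible and their pair of metrics has simple real
spectrum, then in suitable coordinates $r^1,\dots,r^N$ the metrics and the
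affinors of the nonlocal parts are diagonal \cite{Mokh2}:
\[
g^{ii}=\sigma_ih_i^{-2},\qquad \tilde g^{ii}=\eta_i(r^i)g^{ii},\qquad
w^\alpha=\diag(H_i^\alpha/h_i),\quad \alpha=1,\dots,M,
\]
where $\sigma_i=\pm1$. The nonlocal parts are
$\sum(E_k)_{\alpha\gamma}w^\alpha r_x\partial_x^{-1}w^\gamma r_x$, with constant
real symmetric matrices $E_0$ for the first bracket and $E_1$ for the second.
Put $d_i=\sigma_i(\lambda+\eta_i)$, $d_i'=\sigma_i\eta_i'$ and
$E=\lambda E_0+E_1$. The rotation coefficients $\beta_{ij}=\partial_ih_j/h_i$
and the vectors $H_i\in\R^M$ satisfy
\begin{gather}
\partial_j\beta_{mi}=\beta_{mj}\beta_{ji},\qquad
\partial_jH_i=\beta_{ji}H_j, \label{dar}\\
d_i\partial_i\beta_{ij}+d_j\partial_j\beta_{ji}
+\tfrac12d_i'\beta_{ij}+\tfrac12d_j'\beta_{ji}
+\sum_{m\neq i,j}d_m\beta_{mi}\beta_{mj}+E(H_i,H_j)=0 \label{gau}
\end{gather}
for distinct $i,j,m$ and all $\lambda$. Conversely, a solution of this system
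and a nonvanishing solution of $\partial_ih_j=\beta_{ij}h_i$ determine a
compatible pair.

In the flat case $M=0$ Ferapontov \cite{fer} found a Lax pair and showed that
the local solution depends on $N(N-1)$ functions of one variable, while Mokhov
\cite{Mokh1} integrated the system by Zakharov's dressing method. Lax pairs for
all $M$ are given in \cite{Mokh2}; see also the survey \cite{Mokh3}. Pavlov
\cite{Pav} studied the case $N=3$, $M\le1$ with a flat first metric. By means of
first integrals he arrived at modified sinh-Gordon equations and reductions of
Cherednik's chiral model for constant $\eta_i$, and at a generalization of the
Ernst equation for $\eta_i=r^i$. He also noted that for larger $N$ or $M$ the
first integrals no longer simplify the system. These descriptions are local,
and we know of no earlier result that determines where a solution exists.

Here we give a global description for every dimension, co-dimension and
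signature. Let $N\ge2$, and let $B=I_1\times\dots\times I_N$ be an open box on
which the $\eta_i$ are smooth and the sets $\eta_i(I_i)$ are pairwise disjoint.
A common null vector of $E_0$ and $E_1$ corresponds to an affinor that enters
neither bracket, so we assume that there is none. Collect the unknowns into the
columns
\[
b_i=(\beta_{1i},\dots,\beta_{Ni},H_i)^T\in\R^{N+M},\qquad\beta_{ii}=0 .
\]
The \textit{Goursat problem} with base point $o\in B$ prescribes
$b_i=\varphi_i(r^i)$ on the $i$-th coordinate line through $o$, for each $i$.
Its data are $N(N+M-1)$ arbitrary smooth real functions of one variable. Its
solvability is decided by the pencil of quadratic forms
\[
Q(r,\lambda)=\diag(d_1,\dots,d_N)\oplus E=\lambda Q_0+Q_1(r).
\]

\hd{Definition} A point $r$ is \textit{definite} if some real linear
combination of $Q_0$ and $Q_1(r)$ is positive definite.

\hd{Theorem 1} \textit{(a) If all points of $B$ are definite, then for every
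base point and all data the Goursat problem has a unique smooth solution on the
whole of $B$. It is obtained from the linear Fredholm equation (\ref{fred}).}

\textit{(b) Let $K=K_1\times\dots\times K_N\subset B$ be a compact box
containing $o$, and let one fixed combination of $Q_0$ and $Q_1(r)$ be positive
definite for all $r\in K$. Then on $K$}
\begin{equation}
|b_i(r)|\le e^{C(1+\ell)}\bigl(|\varphi_i(r^i)|+|\eta_i'(r^i)|\bigr),\qquad
\ell=\sum_m\int_{K_m}|\varphi_m|\,dr^m , \label{est}
\end{equation}
\textit{where $C$ does not depend on the data.}

\textit{(c) Let the $\eta_i$ be monotone (constants are allowed). If a point
$r_*\in B$ is not definite, then for some base point and some smooth data the
solution becomes infinite at $r_*$.}

\medskip
Thus definiteness is necessary and sufficient for global solvability. It holds
for all the systems that \cite{Pav} treats for $N=3$, and for their analogues
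with any $N$. Sections \ref{flat} and \ref{codim} turn it into explicit rules
of signs.

The idea of solving a characteristic problem by gluing the fundamental
matrices of the coordinate axes is due to Krichever \cite{Kri}; for the
hyperbolic Ernst equation see \cite{HE,LM}. Brander \cite{Bra} proved that the
corresponding Birkhoff factorization is global for loops that lie in a compact
group for real values of the parameter. Our proof of (a) adapts his positivity
argument to a form that depends on $r$ and $\lambda$ and is in general
indefinite on part of the real axis. The proof of (c) uses the classical
Ribaucour transformation (see \cite{BS}).

\section{Spectral problem}

Let $e_1,\dots,e_{N+M}$ be the standard basis. We write $[y]_i$ for the vector
$y$ with its $i$-th component replaced by zero, and $[y]_{ij}$ when two
components are replaced. All forms are extended to complex vectors bilinearly.
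Denote the left side of (\ref{gau}) by $R_{ij}(\lambda)$ and put
$D_{ij}=[\partial_jb_i-\beta_{ji}b_j]_{ij}$, so that the system reads
$D_{ij}=0$, $R_{ij}=0$. The last two terms of (\ref{gau}) add up to
$Q(b_i,b_j)$.

Up to a gauge, the Lax pair of \cite{fer,Mokh2} is the following system for
$f=(\psi_1,\dots,\psi_N,a)^T$, where $a$ has $M$ components:
\begin{equation}
[\partial_if]_i=b_i\psi_i,\qquad
\chi_i(\lambda):=d_i\partial_i\psi_i+\tfrac12d_i'\psi_i+Q(b_i,f)=0 .\label{lax}
\end{equation}
In matrix form,
\begin{equation}
\partial_if=A_if,\qquad
A_i=b_ie_i^T-d_i^{-1}e_i\bigl(Qb_i+\tfrac12d_i'e_i\bigr)^T. \label{A}
\end{equation}
The matrix $A_i$ is regular at $\lambda=\infty$. Its only possible singularity
is a simple pole at $\lambda=-\eta_i$, whose residue has image in $\R e_i$. For
arbitrary $b_i$ with zero $i$-th component,
\begin{equation}
\partial_iQ+A_i^TQ+QA_i=0. \label{skew}
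\end{equation}

Let $i\ne j$. If $f$ satisfies the first group of equations in (\ref{lax}),
then differentiation, with
$Q(b_j,f)=d_i\beta_{ij}\psi_i+Q([b_j]_{ij},f)$, gives
\begin{equation}
\partial_i\chi_j-\beta_{ij}\chi_i=R_{ij}\psi_i+Q(D_{ji},f). \label{id}
\end{equation}
The same computation shows that, for any vector $f$, the $j$-th component of
$(\partial_jA_i-\partial_iA_j+A_iA_j-A_jA_i)f$ is $d_j^{-1}$ times the right
side of (\ref{id}). The $i$-th component follows by antisymmetry, and the other
components form $D_{ij}\psi_i-D_{ji}\psi_j$. Hence (\ref{A}) is compatible for
all $\lambda$ exactly when (\ref{dar}), (\ref{gau}) hold.

\hd{Lemma 1} \textit{Let $\Pi\subset B$ be a closed box, possibly of lower
dimension, with a vertex $o$. Two solutions that are smooth near $\Pi$ and have
the same data on the edges issuing from $o$ coincide on $\Pi$.}

\hd{Proof} At $\lambda=-\eta_i$ equation (\ref{gau}) can be solved for
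$\partial_j\beta_{ji}$. So every $\partial_jb_i$, $j\neq i$, is a polynomial in
the unknowns with smooth coefficients. Let $r_{(i)}$ denote the projection of
$r$ on the $i$-th coordinate line through $o$. Let $\delta(s)$ be the maximal
difference of the two solutions on the part of $\Pi$ where
$\sum|r^m-o^m|\le s$. Integrating the equations for $b_i$ along the segment
from $r_{(i)}$ to $r$, we get $\delta(s)\le C\int_0^s\delta$. Hence
$\delta=0$. \eop

\section{Goursat problem}

No sign conditions are imposed in this section. Let $A_i^0$ be the matrix $A_i$
at the point $r_{(i)}$ with $b_i=\varphi_i$. Define $\Psi_i(r^i,\lambda)$ by the
linear ordinary differential equation
\[
\partial_i\Psi_i=A_i^0\Psi_i,\qquad \Psi_i(o^i,\lambda)=I .
\]
This matrix is holomorphic and invertible on the Riemann sphere outside the
real segment $\Sigma_i=-\eta_i([o^i,r^i])$, and it is real for real $\lambda$.
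By (\ref{skew}),
\begin{equation}
\Psi_i^TQ(r_{(i)},\lambda)\Psi_i=Q(o,\lambda). \label{iso}
\end{equation}
The segments $\Sigma_i$ are disjoint. Enclose them in the interiors of disjoint
closed discs $\Delta_i$ centred on the real axis. On the union of the
positively oriented circles $\partial\Delta_i$ consider the equation
\begin{equation}
Y(\lambda)=I+\frac1{2\pi\sqrt{-1}}\sum_{i=1}^N\oint_{\partial\Delta_i}
\frac{\Psi_i(\lambda)^{-1}\Psi_i(\mu)-I}{\mu-\lambda}\,Y(\mu)\,d\mu .
\label{fred}
\end{equation}
Its kernel is smooth, so it is a Fredholm equation of the second kind.

\hd{Lemma 2} \textit{The solutions of (\ref{fred}) are exactly the functions
$Y$ that are holomorphic outside $\bigcup\Sigma_i$, satisfy $Y(\infty)=I$, and
have the property that each $\Psi_iY$ extends holomorphically to $\Delta_i$.
The matrices $Y$ and $\Psi_iY$ are invertible. The vector solutions $v$ of the
homogeneous equation are described in the same way, with $v(\infty)=0$.}

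\hd{Proof} The right side of (\ref{fred}) extends any solution holomorphically
to the complement of $\bigcup\Sigma_i$, with value $I$ at infinity. For any
function with these properties, Cauchy's formula outside the discs turns
(\ref{fred}) into
\[
\sum_i\Psi_i^{-1}X_i=0,\qquad
X_i(\lambda)=\oint_{\partial\Delta_i}\frac{\Psi_i(\mu)Y(\mu)}{\mu-\lambda}\,d\mu .
\]
Shrinking the contour, we see that the $i$-th term is holomorphic outside
$\Sigma_i$; it vanishes at infinity. So the sum is zero only if every $X_i$ is
zero, and $X_i=0$ says that $\Psi_iY$ extends to $\Delta_i$. The homogeneous
case is identical. Finally, $\det Y\prod_i\det\Psi_i$ is holomorphic on the
sphere and nonzero at infinity, so it is a nonzero constant. \eop

\hd{Definition} A point $r\in B$ is \textit{regular} for the given data if the
homogeneous equation has only the zero solution.

\medskip
By Lemma 2 this does not depend on the discs. Regular points form an open set,
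on which $Y$ is smooth in $r$ (the discs can be kept fixed locally). By
uniqueness, $Y$ is real for real $\lambda$. The point $o$ is regular, since the
kernel vanishes there.

\hd{Theorem 2} \textit{The Goursat problem has a smooth solution on $B$ if and
only if all points of $B$ are regular. In particular, it has a solution on a
small box around $o$.}

\hd{Proof} Suppose that a solution exists, and let $\Psi(r,\lambda)$ be the
fundamental matrix of (\ref{A}) with $\Psi(o,\lambda)=I$. It is holomorphic
outside $\bigcup\Sigma_i$. The matrix
\begin{equation}
G_i=\Psi\Psi_i^{-1} \label{G}
\end{equation}
is the transport by (\ref{A}) from $r_{(i)}$ to $r$. It involves only the $A_j$
with $j\neq i$, so it is holomorphic in $\Delta_i$. If $v$ solves the
homogeneous equation, then $\Psi v=G_i\Psi_iv$ is holomorphic on the sphere and
vanishes at infinity. Thus $v=0$.

Conversely, let all points be regular. Put $\Phi=Y^{-1}$ and
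$F_i=\Phi\Psi_i^{-1}$; the latter is holomorphic and invertible in $\Delta_i$.
We construct the solution in four steps.

\textit{1. Eigenvectors.} Let $P=Y^TQ(o,\lambda)Y$. By (\ref{iso}),
$F_i^TPF_i=Q(r_{(i)},\lambda)$ in $\Delta_i$. So $P$ is entire in $\lambda$,
and its behaviour at infinity gives $P=\lambda Q_0+P_1(r)$. Define the real
vectors
\[
u_i(r)=F_i\bigl(r,-\eta_i(r^i)\bigr)e_i .
\]
From $F_i^TPF_ie_i=d_ie_i$ we get $Pu_i=0$ at $\lambda=-\eta_i$. Therefore
\begin{equation}
Pu_i=(\lambda+\eta_i)Q_0u_i,\qquad Q_0(u_i,u_j)=\sigma_i\delta_{ij}.\label{u}
\end{equation}
In the second formula the case $i\neq j$ follows from $\eta_i\neq\eta_j$, and
the case $i=j$ follows by differentiating $P(F_ie_i,F_ie_i)=d_i$ in $\lambda$
at $-\eta_i$.

\textit{2. Derivatives.} The matrix $(\partial_i\Phi)\Phi^{-1}$ is holomorphic
outside the discs and vanishes at infinity. In $\Delta_j$, $j\neq i$, it equals
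$(\partial_iF_j)F_j^{-1}$. In $\Delta_i$ it equals
$(\partial_iF_i)F_i^{-1}+F_iA_i^0F_i^{-1}$. By Liouville's theorem there is a
vector $z_i(r)$ such that
\begin{equation}
\partial_i\Phi=\frac{u_iz_i^T}{\lambda+\eta_i}\,\Phi,\qquad
\partial_iF_j=\frac{u_iz_i^T}{\lambda+\eta_i}\,F_j\quad(j\neq i). \label{dPhi}
\end{equation}
Evaluating the second formula at $\lambda=-\eta_j$, we find that
$\partial_iu_j$ is a multiple of $u_i$ for $j\neq i$.

\textit{3. Normal frame.} Let $T(r)$ be the $Q_0$-orthogonal complement of
$u_1,\dots,u_N$. By (\ref{u}), $\R^{N+M}$ is the direct sum of $T$ and the span
of the $u_i$. For a section $t$ of $T$ and $j\neq i$ we have
$Q_0(u_j,\partial_it)=-Q_0(\partial_iu_j,t)=0$. Hence
\[
\partial_it=\nabla_it+k_iu_i,\qquad\nabla_it\in T,
\]
with a scalar function $k_i$. Since $\partial_j(k_iu_i)$ lies in the span of
$u_i,u_j$, the vector $\nabla_j\nabla_it$ is the $T$-component of
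$\partial_j\partial_it$. So the connection $\nabla$ is flat. Let
$t_1,\dots,t_M$ be its parallel frame with $t_\alpha(o)=e_{N+\alpha}$, and let
$U$ be the matrix with columns $u_1,\dots,u_N,t_1,\dots,t_M$.

Since $P=\Phi^{-T}Q(o,\lambda)\Phi^{-1}$, formulas (\ref{u}) and (\ref{dPhi})
give
\[
\partial_iP=-z_i(Q_0u_i)^T-Q_0u_iz_i^T ,
\]
and this form vanishes on $T\times T$. Also $P(u_i,t_\alpha)=0$, and
$\partial_it_\alpha$ is a multiple of $u_i$. So $P(t_\alpha,t_\gamma)$ does not
depend on $r$ and equals $E_{\alpha\gamma}$. Thus $U^TPU=Q(r,\lambda)$.

\textit{4. The solution.} Put $\Psi=U^{-1}\Phi$, so that
$\Psi^TQ(r,\lambda)\Psi=Q(o,\lambda)$. By (\ref{dPhi}),
\[
(\partial_i\Psi)\Psi^{-1}=-U^{-1}\partial_iU+\frac{e_iz_i^TU}{\lambda+\eta_i}.
\]
All columns of $\partial_iU$ except the $i$-th are multiples of $u_i$. So this
matrix has the form $b_ie_i^T+e_i\rho^T$ for some vector $\rho(r,\lambda)$,
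where
\begin{equation}
b_i=-[U^{-1}\partial_iu_i]_i . \label{sol}
\end{equation}
Differentiating $\Psi^TQ\Psi=Q(o,\lambda)$ gives $e_iy^T+ye_i^T=0$ for
$y=d_i\rho+Qb_i+\frac12d_i'e_i$. Hence $y=0$, that is,
$\partial_i\Psi=A_i\Psi$ with $A_i$ as in (\ref{A}). The system (\ref{A}) is
therefore compatible, and (\ref{sol}) solves (\ref{dar}), (\ref{gau}).

It remains to check the data. On the $i$-th axis $\Psi_j=I$ for $j\neq i$.
So $\Phi=L\Psi_i$ with $L=\Psi_i(r^i,\infty)^{-1}$, and $F_i=L$, $F_j=L\Psi_i$.
Since $A_i^0e_j=0$ at $\lambda=-\eta_j(o^j)$ for $j\ne i$, we get $u_m=Le_m$
for all $m\le N$. By (\ref{iso}), $L$ preserves $Q_0$, so $Le_{N+\alpha}\in T$.
The derivative $\partial_iLe_{N+\alpha}=-LA_i^0(\infty)e_{N+\alpha}$ is a
multiple of $u_i$, so $Le_{N+\alpha}=t_\alpha$. Thus on this axis $U=L$,
$\Psi=\Psi_i$ and $b_i=\varphi_i$. \eop

\section{Definite case}

\subsection{Existence}

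By Theorem 2 and Lemma 1, part (a) of Theorem 1 follows from the next
statement.

\hd{Lemma 3} \textit{A definite point is regular for all data.}

\hd{Proof} If $v(\lambda)$ solves the homogeneous equation, so does
$\overline{v(\bar\lambda)}$. We may therefore assume that $v$ is real for real
$\lambda$. The scalar function $Q(o,\lambda)(v,v)$ is holomorphic outside the
segments, and in $\Delta_i$ it equals
$Q(r_{(i)},\lambda)(\Psi_iv,\Psi_iv)$. So it is entire. It is $O(1/\lambda)$ at
infinity, and hence it vanishes identically.

As $r$ is definite, $Q(r,\lambda)$ is positive or negative definite for
$\lambda$ in an open real interval $J$. (If $Q_0$ is definite, take $\lambda$
large.) Shrink $J$ so that it either misses all the segments or lies in one
disc $\Delta_i$. For real $\lambda\notin\Sigma_m$, the entry $d_m$ has the same
sign at $o$ and at $r$. So in the first case $Q(o,\lambda)$ is definite on $J$,
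and $v=0$ on $J$. In the second case $Q(r_{(i)},\lambda)$ is definite on $J$,
and $\Psi_iv=0$ on $J$. In both cases $v\equiv0$. \eop

\subsection{Estimate}

We prove part (b). The solution exists on a box around $K$ by part (a). First
we express $b_i$ through the matrix (\ref{G}). For $j\neq i$ the vector
$A_je_i=-d_j^{-1}d_i\beta_{ij}e_j$ vanishes at $\lambda=-\eta_i$. Hence
$G_ie_i=e_i$ at $\lambda=-\eta_i(r^i)$, identically in $r$. Differentiation
gives $(\partial_iG_i)e_i=\eta_i'(\partial_\lambda G_i)e_i$ at this value of
$\lambda$. Now apply $\partial_iG_i=A_iG_i-G_iA_i^0$ to $e_i$, and use
\[
[A_iy]_i=b_iy_i,\qquad
A_i^0e_i=\varphi_i-\frac{\eta_i'}{2(\lambda+\eta_i)}e_i .
\]
Discarding the $i$-th component and letting $\lambda\to-\eta_i$, we obtain
\begin{equation}
b_i=\bigl[G_i\varphi_i+\tfrac12\eta_i'(\partial_\lambda G_i)e_i\bigr]_i
\quad\text{at }\lambda=-\eta_i . \label{bG}
\end{equation}

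It remains to bound $G_i$. Choose a real segment $J$ of positive length such
that $Q(r,\lambda)$ is definite on $K\times J$. It misses the sets
$-\eta_i(K_i)$. Enclose each $-\eta_i(K_i)$ in the interior of a disc
$\Delta_i$, and take slightly larger concentric discs $\Delta_i'$, disjoint
from each other and from $J$. These choices do not depend on the data. Outside
the interior of $\Delta_i$ we have $|A_i^0|\le C(1+|\varphi_i|)$ in the operator
norm, so Gronwall's inequality gives
\[
|\Psi_i^{\pm1}|\le\Lambda:=e^{C(1+\ell)} .
\]
For $\lambda\in J$ the real matrix $\Psi$ is an isometry between the definite
forms $Q(o,\lambda)$ and $Q(r,\lambda)$. Hence $|\Psi|\le C_1$ on $J$, with
$C_1$ independent of the data.

Fix $r\in K$. Let $m$ and $m'$ be the maxima of $|\Psi|$ on
$\bigcup\partial\Delta_i$ and on $\bigcup\partial\Delta_i'$. The maximum
principle for $G_i$ in $\Delta_i'$ gives
\[
m\le\Lambda^2m' .
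\]
On the other hand, $\log|\Psi|$ is subharmonic on the sphere with $J$ and the
discs $\Delta_i$ removed. Let $\theta>0$ be the minimum on
$\bigcup\partial\Delta_i'$ of the harmonic measure of $J$ in this domain. If
$m\ge C_1$, the two-constants theorem \cite{Ran} gives
\[
m'\le C_1^\theta m^{1-\theta}.
\]
Together these inequalities yield $m\le C_1\Lambda^{2/\theta}$, which is also
true if $m<C_1$. So $|G_i|\le C_1\Lambda^{1+2/\theta}$ in $\Delta_i$. Cauchy's
inequality bounds $\partial_\lambda G_i$ on $-\eta_i(K_i)$ by a constant
multiple of this number. Now (\ref{est}) follows from (\ref{bG}). \eop

\hd{Remark} The exponential dependence on $\ell$ cannot be improved. For $N=3$,
$M=0$, $\sigma_i=1$, $\eta_i=i$ the system contains the equations
$\partial_1\beta_{12}=\beta_{31}\beta_{32}$ and
$\partial_1\beta_{32}=\beta_{31}\beta_{12}$. On the first axis $\beta_{31}$
belongs to the data, and $\beta_{12}+\beta_{32}$ is proportional to
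$\exp\int\beta_{31}\,dr^1$.

\section{Indefinite case}

\subsection{Ribaucour transformation}

Take a solution $b$ of (\ref{dar}), (\ref{gau}) and a real number $\lambda_0$
with all $\lambda_0+\eta_i\neq0$. Let $f=(\psi,a)$ be a real solution of
(\ref{lax}) at $\lambda=\lambda_0$ with $Q(r,\lambda_0)(f,f)=0$. By
(\ref{skew}) it suffices to impose the last condition at one point. Put
\[
\Omega=\tfrac12Q_0(f,f),\qquad q_i=\sigma_i\partial_i\psi_i+Q_0(b_i,f).
\]
Then $\partial_i\Omega=\psi_iq_i$. With this $f$ kept fixed, for all $\lambda$,
\begin{equation}
\chi_i(\lambda)=(\lambda-\lambda_0)q_i,\qquad
Q(r,\lambda)(f,f)=2(\lambda-\lambda_0)\Omega . \label{lin}
\end{equation}
So (\ref{id}) gives $\partial_iq_j=\beta_{ij}q_i$. Setting $\lambda=-\eta_i$ in
(\ref{lin}), we also get
\begin{equation}
-(\lambda_0+\eta_i)q_i=\tfrac12d_i'\psi_i+Q(r,-\eta_i)(b_i,f). \label{q}
\end{equation}

\hd{Lemma 4} \textit{The columns $\tilde b_i=b_i-[f]_i\,q_i/\Omega$ solve
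(\ref{dar}), (\ref{gau}) wherever $\Omega\neq0$.}

\hd{Proof} In the components other than $i$ and $j$,
\[
\partial_j\tilde b_i=b_j\beta_{ji}
-\frac{b_j\psi_jq_i+f\beta_{ji}q_j}{\Omega}+\frac{fq_i\psi_jq_j}{\Omega^2}
=\Bigl(b_j-\frac{fq_j}{\Omega}\Bigr)\Bigl(\beta_{ji}-\frac{\psi_jq_i}{\Omega}\Bigr),
\]
which is (\ref{dar}). Substituting in (\ref{gau}) and collecting powers of
$\Omega$, we find
\[
\tilde R_{ij}=R_{ij}-\frac{\chi_iq_j+\chi_jq_i}{\Omega}
+\frac{Q(f,f)\,q_iq_j}{\Omega^2}.
\]
This vanishes by (\ref{lin}). \eop

\subsection{Blow-up}

We prove part (c). Let $r_*$ be a point that is not definite. We shall find a
small rectangle $\Pi$, parallel to a coordinate plane and having $r_*$ as a
vertex, and a transformation as above such that
\begin{equation}
\Omega\neq0\ \text{ on }\Pi\setminus\{r_*\},\qquad
|\tilde b(r)|\to\infty\ \text{ as }r\to r_*\text{ in }\Pi . \label{goal}
\end{equation}
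This is enough. Indeed, take the opposite vertex of $\Pi$ as the base point
$o$. Read the data off $\tilde b$ near the two edges issuing from $o$, and near
$o$ on the other axes, and extend them smoothly to the intervals $I_i$. By
Lemma 1, a solution with these data must coincide with $\tilde b$ on
$\Pi\setminus\{r_*\}$.

By Theorem 2 there are solutions near $r_*$ with arbitrary values $b_i(r_*)$.
So we are free to choose these values, the number $\lambda_0$, and the vector
$v=f(r_*)$. We shall take for $v$ a common zero of the forms $Q_0$ and
$Q_1(r_*)$, so that $\Omega(r_*)=0$. Dines' theorem \cite{Din} states that the
image of a real vector space under a pair of quadratic forms is convex. Hence
the cone
\[
W=\bigl\{\bigl(Q_0(y,y),\,Q_1(r_*)(y,y)\bigr):\ y\in\R^{N+M}\bigr\}
\]
either is the whole plane or lies in a closed half-plane.

\medskip
\textit{Case 1: $W=\R^2$.} Take $y$ with image
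$-\sigma_1(1,\eta_1)-\sigma_2(1,\eta_2)$, and replace its components $y_1,y_2$
by $(1+y_1^2)^{1/2}$, $(1+y_2^2)^{1/2}$. We obtain a common zero $v$ with
$\psi_1\psi_2\neq0$. Take any $\lambda_0$ different from all $-\eta_m(r_*)$. At
$r_*$ the right side of (\ref{q}) depends nontrivially on $\beta_{21}$ for
$i=1$, and on $\beta_{12}$ for $i=2$. Choose these two values so that
$q_1q_2\neq0$.

Then $\partial_1\Omega$ and $\partial_2\Omega$ are nonzero near $r_*$. Let
$\Pi$ extend from $r_*$ in those directions of $r^1$ and $r^2$ in which
$\Omega$ increases. Since $\tilde\beta_{12}=\beta_{12}-\psi_1q_2/\Omega$, we
have (\ref{goal}).

\medskip
\textit{Case 2: $W$ lies in a half-plane.} For some $(s,t)\neq0$ the form
$S(r)=sQ_0+tQ_1(r)$ is positive semidefinite at $r_*$. At most one of its
diagonal entries $\sigma_m(s+t\eta_m)$, $m\le N$, vanishes at $r_*$. Number the
coordinates so that these entries are positive for $m\ge2$. Choose $\lambda_0$
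different from all $-\eta_m(r_*)$ and such that $\kappa=s-t\lambda_0\neq0$.

Since $r_*$ is not definite, the kernel of $S(r_*)$ is nonzero. The form
$Q(r_*,\lambda_0)$ is not definite on this kernel, for otherwise one of the
forms $S(r_*)\pm\varepsilon Q(r_*,\lambda_0)$ would be positive definite for
small $\varepsilon>0$. So the kernel contains a common zero
$v=(\psi,a)\neq0$. It has $\psi_m=0$ for $m\ge2$. Moreover $a\neq0$, because
$\sigma_1\psi_1^2+E_0(a,a)=0$. We have $(sE_0+tE_1)a=0$, while $E_0$ and $E_1$
have no common null vector. Therefore $Ea\neq0$ both at $\lambda=\lambda_0$ and
at $\lambda=-\eta_2(r_*)$.

By (\ref{lax}) and (\ref{q}), at $r_*$ the quantity $\partial_1\psi_1$ is then
a nonconstant affine function of $H_1$, and $\partial_2\psi_2$ and $q_2$ are
nonconstant affine functions of $H_2$. So we can choose $b(r_*)$ with
\[
\beta_{21}=1,\qquad\partial_1\psi_1\neq0,\qquad\partial_2\psi_2\neq0,\qquad
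q_2\neq0 .
\]
Since $\eta_1$ is monotone, $\sigma_1(s+t\eta_1)\ge0$ on at least one side of
$r_*^1$. Consider the corresponding half of the $(r^1,r^2)$-plane through
$r_*$. There, near $r_*$,
\[
2\kappa\Omega=S(r)(f,f)\ge c\,\psi_2^2,\qquad c>0 .
\]
On the half-line $r^2=r_*^2$, near $r_*$ but away from $r_*$ itself, the
function $\partial_1\psi_2=\beta_{21}\psi_1$ is nonzero and has a constant
sign. Since $\psi_2(r_*)=0$, the same is true of $\psi_2$. Let $\Pi$ extend
from this half-line in the direction of $r^2$ in which $|\psi_2|$ increases.
Then $\psi_2$, and hence $\Omega$, has no zero in $\Pi\setminus\{r_*\}$. Since
$\tilde H_2=H_2-aq_2/\Omega$, we again have (\ref{goal}). This completes the
proof of Theorem 1. \eop

\section{Flat case}\label{flat}

From now on the $\eta_i$ are monotone and numbered so that
$\eta_1<\dots<\eta_N$. We call the system \textit{globally solvable} if the
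Goursat problem has a solution on $B$ for every base point and all data.

Let $M=0$. For real $\lambda$ the sequence $\lambda+\eta_1,\dots,\lambda+\eta_N$
is increasing, and its change of sign can be placed anywhere. Thus Theorem 1
gives

\hd{Corollary 1} \textit{The system for compatible flat metrics is globally
solvable if and only if the sequence $\sigma_1,\dots,\sigma_N$ changes sign at
most once.}

\medskip
This covers the Riemannian system of \cite{fer} for every $N$. The first case
with blow-up is $N=3$, $\sigma=\pm(1,-1,1)$.

\section{Arbitrary co-dimension}\label{codim}

For a Riemannian first metric the criterion takes the following form.

\hd{Corollary 2} \textit{Let all $\sigma_i=1$.}

\textit{(i) Let the first bracket be local: $E_0=0$, $\det E_1\neq0$. The system
is globally solvable if and only if $E_1$ is positive or negative definite.}

\textit{(ii) Let $\eta_i>0$, and let both brackets be nonlocal, with
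$E=\lambda\varepsilon_0\oplus\varepsilon_1$ and nondegenerate blocks. The system
is globally solvable if and only if both blocks are definite and at least one
of them is positive.}

\textit{(iii) Let $M=1$ and $E=\lambda k_0+k_1$; for $H_i=h_i$ these are the
pencils of constant curvature. Global solvability fails if and only if $k_0<0$
and $\eta_1\le k_1/k_0\le\eta_N$ at some point of $B$.}

\hd{Proof} In (i) and (ii) a definite combination must be definite on each
block. In (i) take $|\lambda|$ large, with the sign of $E_1$. In (ii), for the
signs $(+,+)$, $(-,+)$, $(+,-)$ of $(\varepsilon_0,\varepsilon_1)$ take
$\lambda>0$, $-\eta_1<\lambda<0$, $\lambda<-\eta_N$ respectively. For $(-,-)$
one would need both $\lambda>0$ and $\lambda<-\eta_N$. In (iii) a point is
definite exactly when the vectors $(1,\eta_i)$ and $(k_0,k_1)$ lie in an open
half-plane. This fails exactly when $-(k_0,k_1)$ lies in the cone spanned by
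$(1,\eta_1)$ and $(1,\eta_N)$. \eop

The co-dimension 1 systems of \cite{Pav} have $E=-1$. The system of \cite{fer}
for surfaces deformable with a fixed Weingarten operator has $N=2$, $E=1$. By
(i), both are globally solvable. With an indefinite $E_1$, solutions blow up
already for $N=M=2$.

\subsection{Particular case, $\eta_i=c_i=\mathrm{const}$}

For any $N$ and $M$, equations (\ref{dar}) and (\ref{gau}) can be written as the
chiral field equations
\[
\partial_jb_i=[A_j(-c_i)\,b_i]_i,\qquad j\neq i .
\]
By (\ref{skew}), the quantity $Q(-c_i)(b_i,b_i)$ depends on $r^i$ only. For
$N=3$, $\sigma_i=1$, $E=-1$ these are, up to sign, the three first integrals
\[
\sum_{m\neq i}(c_m-c_i)\beta_{mi}^2-H_i^2
\]
that lead in \cite{Pav} to Cherednik's model. Two of the three forms are
indefinite, so they do not bound the real solutions. Theorem 1 nevertheless
gives solutions on all of $\R^N$ whenever the pencil is definite, and on
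compact boxes
\[
|b_i(r)|\le e^{C(1+\ell)}|\varphi_i(r^i)| .
\]

\subsection{General case, $\eta_i=r^i$}

Let $o^1<\dots<o^N$, and put $o^0=-\infty$, $o^{N+1}=+\infty$. Prescribe
$\varphi_i$ on the interval $(o^{i-1},o^{i+1})$. The segments between $o^i$ and
$r^i$ are pairwise disjoint exactly in the domain
\[
r^1<\dots<r^N,\qquad o^{i-1}<r^i<o^{i+1}\quad(i=1,\dots,N).
\]
Every point of this domain lies, together with $o$, in a box $B$ of the kind
considered above. By Lemma 1 the solutions on these boxes agree. So in the
solvable cases of Corollaries 1 and 2(i) the solution is smooth in the whole
domain. In particular, the generalized Ernst equation of \cite{Pav} and its
analogues for all $N$ develop no singularities in the domain determined by the
data, which extends up to the collisions of the eigenvalues.

\section{Conclusion}

For pairs of compatible brackets with simple real spectrum, one algebraic
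condition decides the global behaviour in all dimensions, co-dimensions and
signatures. If the pencil $Q$ has a definite member at every point, then the
solutions on a box correspond one-to-one to $N(N+M-1)$ arbitrary smooth
functions of one variable, and they are found from linear equations. If it has
none at some point, and the eigenvalues $\eta_i$ are monotone, then smooth data
can produce a singularity at that point. These statements concern the
coefficients $\beta_{ij}$ and $H_i$. The Lam\'e coefficients $h_i$ solve a
linear system and may have zeros, which we have not studied. Complex and
multiple eigenvalues are not covered either.

\end{document}
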